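\documentclass[12pt]{article}
\usepackage{amsmath}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eq#1{Eq.~(\ref{#1})}

\begin{document}

\title{\bf Unitarity Bounds on Soft Double--Diffractive\\ Higgs Production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the non--perturbative contribution to $pp\to p+H+p$ without using a model of the Pomeron. The amplitude is the overlap of a minimum--bias amplitude with a Higgs amplitude that is free of spectator rescattering, and the norm of the latter is calculable. For $M_H=125$ GeV at $\sqrt s=13$ TeV, a next--to--leading logarithmic evaluation limits the contribution of states without jets above 1 (2) GeV to about 0.08 (1.6) fb per unit rapidity. No survival factor is included. The estimate based on the scale anomaly is $1.5$--$42$ fb after such a factor. The full cross section is bounded by the $q_T=0$ intercept of the inclusive Higgs spectrum, which gives $0.4\%$ of the inclusive rate. At large $M_H$ we obtain an upper bound with the same power of $M_H$ as the perturbative amplitude.
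\end{abstract}

\section{Introduction}

This letter asks how much non--perturbative QCD can contribute to the reactions
\begin{eqnarray}
p+p&\longrightarrow& p+[LRG]+H+[LRG]+p\,, \label{R1}\\
p+p&\longrightarrow& X_1+[LRG]+H+[LRG]+X_2\,. \label{R2}
\end{eqnarray}
Here LRG is a large rapidity gap, and each $X_i$ is a proton or a light hadronic system.

Bialas and Landshoff \cite{BL} described \eq{R1} as the fusion of two soft Pomerons. Kharzeev and Levin \cite{KL} normalized the fusion vertex by the scale anomaly \cite{SVZ} at the tensor glueball pole. They continued it to $t=0$ and estimated two suppression factors. Their result for the LHC, at Higgs rapidity $y=0$, was
\beq\label{KL}
d\sigma/dy=1.5\div 42\ {\rm fb}\,,
\eeq
larger than the perturbative one. The same normalization enters the holographic calculation of Ref.~\cite{BDT}.

In the perturbative approach of Khoze, Martin and Ryskin \cite{KMR}, two gluons fuse and a third screens the colour. Up to constants and absorption the amplitude is
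\beq\label{DUR}
{\cal A}\ \propto\ \int\frac{dQ^2}{Q^4}\,e^{-S(Q)/2}\,h(x_1,Q)\,h(x_2,Q)\,,
\eeq
where $S$ is the Sudakov exponent of \eq{SUD} below and the $h$ are built from the gluon density. Ref.~\cite{KMR2} pointed out that the soft estimates lack this double logarithm. With the corrected single logarithms \cite{CF}, or after tuning to Tevatron dijet data \cite{CDH}, the cross section is of order 1 fb or somewhat less. However, \eq{DUR} assumes a single screening gluon, and Ref.~\cite{CDH} finds that an appreciable part of it comes from non--perturbative momenta. To our knowledge that region has only been modelled. The direct limit from ATLAS is 1.2 pb at 8 TeV \cite{ATLAS}.

We replace the models by inequalities which hold for any number of exchanged gluons or Pomerons. The use of the Schwarz inequality for diffraction goes back to Pumplin \cite{PUM}, and the factorization and resummation formulae that we need are known. The new element is their application to the exclusive amplitude.

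In section 2 we write the amplitude as a sum over hadronic states and define its soft part. Section 3 gives the general inequality (\ref{MASTER}), the bound (\ref{TOT}) on the full cross section and the bound (\ref{SOFT}) on the soft part. Section 4 treats gap survival and the dependence on $M_H$, \eq{POW}. Section 5 summarizes the results and their limitations.

\section{The Higgs amplitude as a sum over\\ hadronic states}

We work to first order in the interaction $H(x)\,{\cal O}(x)$. For a heavy top quark ${\cal O}$ is proportional to the scale anomaly, but we shall not need this limit. Put $M=M_H$ and $\xi_{1,2}=Me^{\pm y}/\sqrt s\ll1$.

Let the protons be in a normalized state $|\psi_b,{\rm in}\rangle$, made of wave packets at transverse positions $\vec b_1$ and $\vec b_2$, with $\vec b=\vec b_1-\vec b_2$. The transverse width $\epsilon$ of the packets satisfies $\xi R\ll\epsilon\ll R$, where $R$ is the proton radius. Emission of a Higgs boson with rapidity $y$ at the transverse point $\vec X$ leaves the hadronic state
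\beq\label{PSI}
|\Psi(\vec X)\rangle=\frac{1}{\sqrt{4\pi}}\int\frac{d^2q_T}{(2\pi)^2}\,e^{i\vec q_T\cdot\vec X}\int d^4x\,e^{iqx}\,{\cal O}(x)\,|\psi_b,{\rm in}\rangle\,,
\eeq
where $q^2=M^2$. The normalization follows from the Higgs phase space $dy\,d^2q_T/16\pi^3$. The cross section for a hadronic final state $f$ is then
\beq
\frac{d\sigma_f}{dy}=\int d^2b\,d^2X\,|\langle f,{\rm out}|\Psi(\vec X)\rangle|^2\,.
\eeq

At small $\xi$ the amplitude of \eq{R1} depends on the transverse momenta of the protons only through the two momentum transfers. It is therefore diagonal in their transverse positions. Since $\epsilon\ll R$, the protons leave in their original packets, with longitudinal momenta reduced by the fractions $\xi_{1,2}$. This normalized state $|\phi_b,{\rm out}\rangle$ does not depend on $\vec X$. For given proton helicities we have
\beq\label{XS}
\frac{d\sigma}{dy}=\int d^2b\,\|a\|^2\,,\qquad
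a(\vec X)=\langle\phi_b,{\rm out}|\Psi(\vec X)\rangle\,,
\eeq
with $\|a\|^2=\int d^2X\,|a|^2$. Thus, at fixed $\vec b$, exclusive production leaves the Higgs boson in a \emph{pure} transverse state.

Now insert a complete set of \emph{incoming} hadronic states:
\beq\label{SUM}
a(\vec X)=\sum_n\langle\phi_b,{\rm out}|n,{\rm in}\rangle\,F_n(\vec X)\,,\qquad
F_n(\vec X)=\langle n,{\rm in}|\Psi(\vec X)\rangle\,.
\eeq
This is $s$--channel unitarity, and it is exact. The first factor is the time reverse of the ordinary amplitude $pp\to n$. The second is a matrix element of ${\cal O}$ between two in--states (see Ref.~\cite{INOUT} for the general theory of such objects).

Let $Q_k$ project on in--states with no jet of transverse momentum above $k$. In each hemisphere we measure transverse momenta relative to the total momentum of that hemisphere, so the spread of the packets plays no role. We define the soft amplitude and the soft cross section by
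\beq\label{DEF}
a_k(\vec X)=\langle\phi_b,{\rm out}|Q_k|\Psi(\vec X)\rangle\,,\qquad
\frac{d\sigma_k}{dy}=\int d^2b\,\|a_k\|^2\,.
\eeq
This definition is gauge invariant and does not refer to perturbation theory. A soft Pomeron is the shadow of hadron production with limited transverse momenta, so the mechanisms of Refs.~\cite{BL,KL} belong to $a_k$ with $k$ of hadronic size. Ref.~\cite{KL} quotes $1/\alpha'_P\approx(2\ {\rm GeV})^2$ for the momentum scale inside the Pomeron. We shall consider $k=1\div2$ GeV.

\section{Bounds on double--diffractive cross sections}

\subsection{General inequality}

For any projector $P$ on hadronic states, define
\beq
a_P(\vec X)=\langle\phi_b,{\rm out}|P|\Psi(\vec X)\rangle\,,\qquad
p_P(b)=\langle\phi_b,{\rm out}|P|\phi_b,{\rm out}\rangle\,,
\eeq
\beq
\rho_P(\vec X,\vec X')=\langle\Psi(\vec X')|P|\Psi(\vec X)\rangle\,.
\eeq
If $P$ selects a class of in--states, time reversal shows that $p_P(b)\le1$ is the probability for an ordinary $pp$ collision at impact parameter $b$ to produce that class. The kernel $\rho_P$ is a positive operator, the unnormalized transverse density matrix of the Higgs boson. Write $\lambda(\rho)$ for the operator norm, that is, the largest eigenvalue.

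For any function $g$, the Schwarz inequality gives
\beq
\Big|\int d^2X\,g^*a_P\Big|^2\le p_P\,\Big\|P\int d^2X\,g^*(\vec X)\,\Psi(\vec X)\Big\|^2
\le p_P\,\lambda(\rho_P)\,\|g\|^2\,.
\eeq
Choosing $g=a_P$ we find
\beq\label{CS}
\|a_P\|^2\le p_P(b)\,\lambda(\rho_P)\,.
\eeq
The largest eigenvalue appears here, rather than the trace, because the exclusive state is pure.

Take thresholds $k_0<k_1<\dots$, the last of which is infinite. Put $P_0=Q_{k_0}$ and $P_j=Q_{k_j}-Q_{k_{j-1}}$, and let $p_j$ be the corresponding probabilities. Write $\rho_k$ for the density matrix with $P=Q_k$. Since $P_j\le Q_{k_j}$, we have $\lambda(\rho_{P_j})\le\lambda(\rho_{k_j})$. The triangle inequality applied to $a=\sum_ja_{P_j}$ then yields
\beq\label{MASTER}
\left(\frac{d\sigma}{dy}\right)^{1/2}\le\ \sum_{j\ge0}\left(\int d^2b\ p_j(b)\,\lambda(\rho_{k_j})\right)^{1/2}.
\eeq
The term $j=0$ alone bounds $(d\sigma_{k_0}/dy)^{1/2}$.

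We can also sum over all final states, using completeness. The soft parts of \eq{R1} and \eq{R2} together, with all helicities, obey
\beq\label{TR}
\sum_f\int d^2X\,|\langle f,{\rm out}|Q_k|\Psi(\vec X)\rangle|^2={\rm Tr}\,\rho_k\,.
\eeq
No dynamical input has been used so far.

\subsection{The density matrix of the Higgs boson}

The exclusive amplitude does not factorize, because the spectators rescatter. The amplitudes $F_n$, from which $\rho_k$ is built, do not have this problem. In terms of in--fields,
\beq\label{RET}
{\cal O}(x)=\sum_m i^m\!\!\int_{x^0>x_1^0>\dots>x_m^0}\!\![\dots[[{\cal O}_{\rm in}(x),{\cal L}_I(x_1)],{\cal L}_I(x_2)],\dots,{\cal L}_I(x_m)]\,.
\eeq
The nested commutator vanishes unless every vertex lies in the past light cone of $x$.

Put $x=0$, and attach a soft gluon of momentum $\ell$ at a point $z$ of the right--moving collinear subgraph. Then $z^+<0$, whether the gluon couples to an active parton or to a spectator. The subgraph depends on $\ell^-$ through $\int_{-\infty}^0dz^+\,e^{i\ell^-z^+}(\dots)$, so it is analytic for ${\rm Im}\,\ell^-<0$. In the same way the left--moving subgraph is analytic in a half--plane of $\ell^+$. The contours are therefore not trapped in the Glauber region $|\ell^+\ell^-|\ll\ell_T^2$.

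This is the condition under which the soft approximation and the Ward identities replace all soft attachments by past--pointing Wilson lines of the two fusing gluons \cite{CSS88}. For ordinary amplitudes it is reached only after a sum over all final states. For $F_n$ it holds state by state, so we may impose a jet veto.

The one--loop Coulomb phase provides a check. In an ordinary amplitude it is proportional to
\beq
\sum_{i<j\,\in\,{\rm ket}}{\bf T}_i\cdot{\bf T}_j\ +\sum_{i<j\,\in\,{\rm bra}}{\bf T}_i\cdot{\bf T}_j\,,
\eeq
and this colour matrix is the source of factorization breaking \cite{CFR}. In $F_n$ the bra is an in--state, so the second sum changes sign. As ${\cal O}$ is colourless, $(\sum_{\rm ket}{\bf T})^2=(\sum_{\rm bra}{\bf T})^2$. The difference of the two sums reduces to Casimir invariants and gives only an overall phase.

At leading power, $\rho_k$ is thus a product of a hard factor, two collinear factors and a soft factor. At next--to--leading logarithmic (NLL) accuracy these involve only the lowest--order splitting functions and the cusp anomalous dimension, which are the same for in-- and out--states. We can therefore use the known joint resummation of $q_T$ \cite{PP,CSS85} and of the jet veto \cite{BSZ}, given in Ref.~\cite{MRT}.

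In that formula an emission of transverse momentum $\mu$ enters the exponent with the weight $J_0(\mu r)\,\theta(k-\mu)-1$, where $r=|\vec X-\vec X'|$. At NLL accuracy $J_0(\mu r)\to\theta(c_0/r-\mu)$, with $c_0=2e^{-\gamma_E}$. All emissions above $\min(k,c_0/r)$ are then forbidden. These emissions are local on the scale $R$, so at fixed $\vec b$ the gluon densities are replaced by their impact--parameter versions \cite{IMP}. From now on we take $y=0$ and $\xi=M/\sqrt s$. For $r\ll R$,
\beq\label{RHO}
\rho_k\Big(\vec X+\frac{\vec r}{2},\vec X-\frac{\vec r}{2}\Big)=\Sigma\ \Pi\big(\min(k,c_0/r)\big)\ n(\vec X-\vec b_1)\,n(\vec X-\vec b_2)\,.
\eeq
Here $\Sigma=d\sigma_{\rm incl}/dy$, and $n$ is the transverse gluon profile with unit normalization. We neglect its slow dependence on the scale. The probability of no emission above $\mu$ is
\beq\label{PI}
\Pi(\mu)=G^2(\mu)\,e^{-S(\mu)}\,,\qquad G(\mu)=\frac{g(\xi,\mu)}{g(\xi,M)}\,,
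\eeq
\beq\label{SUD}
S(\mu)=\int_{\mu^2}^{M^2}\frac{d\nu^2}{\nu^2}\,\frac{\alpha_s(\nu)}{\pi}\left[N_c\Big(1+\frac{K\alpha_s(\nu)}{2\pi}\Big)\ln\frac{M^2}{\nu^2}-\frac{\beta_0}{2}\right],
\eeq
with $\beta_0=11-2n_f/3$ and $K=N_c(67/18-\pi^2/6)-5n_f/9$. For $\mu>M$ we put $\Pi=1$.

It remains to bound the largest eigenvalue. Any kernel is an integral over $\vec r$ of operators which translate by $\vec r$ and multiply by a function. Hence
\beq\label{SCHUR}
\lambda(\rho)\le\int d^2r\ \sup_{\vec X}\Big|\rho\Big(\vec X+\frac{\vec r}{2},\vec X-\frac{\vec r}{2}\Big)\Big|\,.
\eeq
We take $n$ to be even and log--concave, as are both the Gaussian and the dipole fits to the data \cite{FSW}. Then $n(\vec b/2+\vec v)\,n(\vec b/2-\vec v)\le n^2(b/2)$ for all $\vec v$. Parseval's identity gives
\beq\label{B}
\int d^2b\,n^2(b/2)=\frac1\pi\int d|t|\,F_g^2(t)\equiv\frac{1}{\pi B}\,,
\eeq
where $F_g$ is the two--gluon form factor. For $F_g=e^{B_gt/2}$ one has $B=B_g$, which is measured in $J/\psi$ photoproduction.

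\subsection{The size of the bounds}

\emph{The full cross section.} Use a single class, $P=1$ and $p=1$. The inclusive spectrum is the Fourier transform of $W(r)=\Sigma\,\Pi(c_0/r)\ge0$, so $\int d^2r\,W=4\pi\,d\sigma_{\rm incl}/dy\,dq_T^2$ at $q_T=0$. This integral is dominated by short distances \cite{PP}. Eqs.~(\ref{CS}), (\ref{SCHUR}) and (\ref{B}) give
\beq\label{TOT}
\frac{d\sigma(pp\to pHp)}{dy}\ \le\ \frac4B\,\frac{d\sigma_{\rm incl}}{dy\,dq_T^2}\bigg|_{q_T=0}.
\eeq
The right side contains only measurable quantities. The bound includes all perturbative and non--perturbative QCD contributions and their interference.

\emph{The soft part.} We want to avoid any assumption about large $r$. Fix $\mu_1=1$ GeV, take $k\ge\mu_1$, and split $\rho_k$ into two positive operators:
\beq
\lambda(\rho_k)\le{\rm Tr}\,\rho_{\mu_1}+\lambda(\rho_k-\rho_{\mu_1})\,.
\eeq
The first term is $\Sigma\,\Pi(\mu_1)\,T(b)$, where $T(b)=\int d^2X\,n(\vec X-\vec b_1)\,n(\vec X-\vec b_2)$ integrates to one. In the second term the two kernels coincide for $r>c_0/\mu_1$, since emissions above $\mu_1$ drop out of both. For smaller $r$,
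\beq
\Pi\big(\min(k,c_0/r)\big)-\Pi(\mu_1)=\int_{\mu_1}^kd\Pi(\mu)\,\theta(c_0/\mu-r)\,.
\eeq
\eq{SCHUR} therefore gives
\beq\label{LAM}
\lambda(\rho_k)\le\Sigma\left[\Pi(\mu_1)\,T(b)+\pi c_0^2\,J(k)\,n^2(b/2)\right],
\eeq
where
\beq\label{J}
J(k)=\int_{\mu_1}^k\frac{d\Pi(\mu)}{\mu^2}=\frac{\Pi(k)}{k^2}-\frac{\Pi(\mu_1)}{\mu_1^2}+\int_{\mu_1^2}^{k^2}\frac{d\mu^2}{\mu^4}\,\Pi(\mu)\,.
\eeq
Using $p_0\le1$ we obtain
\beq\label{SOFT}
\frac{d\sigma_k}{dy}\ \le\ \frac{d\sigma_{\rm incl}}{dy}\left[\Pi(\mu_1)+\frac{c_0^2}{B}\,J(k)\right].
\eeq
For $k\to\infty$ this reduces to \eq{TOT}, up to negligible terms of order $\Pi(\mu_1)$. For the sum of \eq{R1} and \eq{R2}, \eq{TR} gives the bound $\Sigma\,\Pi(k)$.

\emph{Numbers.} We take $M=125$ GeV and $\sqrt s=13$ TeV, so that $\xi\approx0.01$. We use $\Sigma=12$ pb \cite{N3LO} and $B=3.5\ {\rm GeV}^{-2}$ \cite{FSW}, which gives $c_0^2/B=0.36\ {\rm GeV}^2$. With $n_f=5$ and $\alpha_s(M)=0.1127$, the standard NLL form \cite{BCFG} of \eq{SUD} is
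\beq
S=-22.76\,(u+w)+2w+1.410\Big(\frac{u}{1-u}+w\Big)-1.030\Big(\frac{w^2}{2}+\frac{u+w}{1-u}\Big),
\eeq
where $u=0.06876\ln(M^2/\mu^2)$ and $w=\ln(1-u)$. For $G$ we adopt as inputs round values representative of global fits at $x=0.01$. They are listed in Table~1.

\begin{table}[h]
\centering
{\small
\begin{tabular}{c|cccccccc}
$\mu$ (GeV)&1&1.5&2&4&8&16&32&64\\ \hline
$S$&9.47&6.89&5.47&3.02&1.49&0.56&0.08&$-0.08$\\
$G$&0.3&0.4&0.5&0.7&0.85&0.95&1&1\\
$10^3\,\Pi/\mu^2$ (GeV$^{-2}$)&0.0069&0.072&0.26&1.5&2.6&2.0&0.90&0.27
\end{tabular}}
\caption{\it Inputs to \eq{J}.}
\end{table}

Interpolating $\ln(\Pi/\mu^2)$ linearly in $\ln\mu^2$ between the columns, we arrive at Table~2.

\begin{table}[h]
\centering
{\small
\begin{tabular}{l|cccc}
$k$ (GeV)&1&1.5&2&$\infty$\\ \hline
$J(k)$ (GeV$^{-2}$)&0&$8.8\cdot10^{-5}$&$3.6\cdot10^{-4}$&$1.0\cdot10^{-2}$\\
Bound for \eq{R1} (fb)&0.08&0.5&1.6&43\\
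Bound for Eqs.~(\ref{R1}) and (\ref{R2}) (fb)&0.08&2&13&--
\end{tabular}}
\caption{\it Upper bounds on $d\sigma_k/dy$ at $y=0$, with no survival factor.}
\end{table}

\eq{KL} was quoted for $M=100$ GeV and $\sqrt s=16$ TeV. Its Regge factor $(s/M^2)^{0.16}$ changes by only 13\% between those parameters and ours, so we can compare directly. \eq{KL} exceeds the bound for $k=1$ GeV by one to nearly three orders of magnitude. For $k=2$ GeV only its lowest value is allowed. Even that value requires $p_0\approx1$, that is, central $pp$ collisions which almost never produce a minijet.

The full cross section is at most about $0.4\%$ of the inclusive one. If this fraction is representative of all rapidities, the inclusive rate of 49 pb \cite{N3LO} gives $\sigma(pp\to pHp)\le0.2$ pb.

\subsection{Uncertainties}

1. \eq{MASTER} is exact up to corrections of order $\xi$, but the entries of Table~2 are NLL estimates of its right side. The entry for $k=\infty$ is dominated by $\mu\approx8$ GeV, and the region $\mu<2$ GeV supplies about 1\% of it. At $k=1\div2$ GeV, higher logarithms and hadronization corrections to the veto are not small. We regard those entries as uncertain by a factor of several.

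2. The gluon density is poorly known at 1 GeV. Even $G=1$, which ignores its growth with the scale, raises the first entry only to 0.9 fb. This is still below \eq{KL}.

3. Eqs.~(\ref{TOT}) and (\ref{SOFT}) apply to each final helicity state. The amplitudes of Refs.~\cite{KL,KMR} conserve helicity. Allowing arbitrary helicity flips multiplies these two bounds by at most four, and leaves the last row of Table~2 unchanged.

4. \eq{RHO} neglects powers of $k/M$. We have also kept only the coupling of the Higgs boson to gluons, so photon fusion must be added separately.

\section{Gap survival and the dependence on $M_H$}

So far we have replaced the probabilities $p_j$ by one. For a Gaussian profile $T(b)=\pi B\,n^2(b/2)$, and keeping $p_0$ multiplies the right side of \eq{SOFT} by
\beq\label{SURV}
S^2_{\rm spect}=\int d^2b\,T(b)\,p_0(b)\,.
\eeq
This is Bjorken's expression for the survival probability \cite{BJ}, with minijets as the forbidden secondaries (compare Ref.~\cite{FHSW}). Here it is part of an upper bound, and we have not assumed that rescattering factorizes from production. The bounds on \eq{R1} in Table~2 are therefore conservative.

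The probabilities with $j\ge1$ control the dependence on the Higgs mass. Let $M\to\infty$ at fixed $\xi$, and put
\beq
L=\ln\frac{M^2}{\Lambda^2}\,,\qquad z=\frac1L\ln\frac{k^2}{\Lambda^2}\,,\qquad A=\frac{4N_c}{\beta_0}\,,
\eeq
where $\Lambda$ is the QCD scale. We measure momenta in units of $\Lambda$ and choose $k_j=2^jk_0$, so that there are $O(L)$ classes.

An event in class $j$ has a jet above $k_{j-1}$. Hence $\int d^2b\,p_j(b)$ is at most the inclusive jet cross section $\sigma_{\rm jet}(k_{j-1})$. We need one further input: that $xg(x,k)$ grows no faster than $x^{-\delta}e^{o(L)}$. DGLAP evolution preserves this property, and $\delta=0$ if the initial distribution grows only as a power of $\ln(1/x)$. The parton cross section is of order $1/k^2$ and $x_1x_2\ge4k^2/s$, so
\beq\label{JET}
\sigma_{\rm jet}(k)\le\exp\{-L[(1+\delta)z-\delta]+o(L)\}\,.
\eeq

With $\alpha_s(\nu)=4\pi/[\beta_0\ln(\nu^2/\Lambda^2)]$, \eq{SUD} gives, for $0<z\le1$,
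\beq
\Pi(k)=e^{-Lf(z)+o(L)}\,,\qquad f(z)=A\,[\ln(1/z)-1+z]\,.
\eeq
The factor $G$ contributes only powers of $L$. Since $\Pi$ increases with $k$ and $f(z)\to\infty$ as $z\to0$, both $\Pi(\mu_1)$ and $\Pi(k_0)$ fall faster than any power of $M$. The same is then true of the class $j=0$. From \eq{LAM}, uniformly in $b$,
\beq\label{LAS}
\lambda(\rho_k)\le\Sigma\,\exp\Big\{-L\min_{z'\le\min(z,1)}[z'+f(z')]+o(L)\Big\}\,.
\eeq

Multiply \eq{JET} by \eq{LAS} and use $z\ge z'$. The square of each term in \eq{MASTER} is at most
\beq
\Sigma\,\exp\Big\{-L\Big(\min_{z'}\,[(2+\delta)z'+f(z')]-\delta\Big)+o(L)\Big\}\,.
\eeq
The minimum lies at $z'=A/(A+2+\delta)$ and equals $A\ln[1+(2+\delta)/A]$. The sum over $O(L)$ classes does not change the exponent. We conclude that
\beq\label{POW}
\frac{d\sigma(pp\to pHp)/dy}{d\sigma_{\rm incl}/dy}\le\left(\frac{\Lambda^2}{M^2}\right)^{\eta-o(1)},\qquad
\eta=A\ln\Big(1+\frac{2+\delta}{A}\Big)-\delta\,.
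\eeq
For $n_f=5$ one finds $\eta=1.29$ at $\delta=0$ and $\eta=1.11$ at $\delta=0.3$. \eq{TOT} alone would give the weaker Parisi--Petronzio exponent \cite{PP}, $A\ln(1+1/A)=0.77$.

Now compare with \eq{DUR}. At fixed $\xi$ the functions $h$ contribute only powers of $L$, so the amplitude behaves as $\exp\{-L\min_z[z+f(z)/2]\}$. Its square has exactly the exponent $\eta$ for $\delta=0$. In that case the bound is attained by the perturbative amplitude before absorption. No production mechanism, however many gluons or Pomerons it involves, can fall off with a smaller power of $M_H$.

\section{Summary and discussion}

We have written the double--diffractive amplitude as an overlap of two states. One describes an ordinary $pp$ collision. The other is free of spectator rescattering, and its density matrix follows from QCD factorization. The Schwarz inequality then gives three results.

First, the soft contribution obeys \eq{SOFT}. It amounts to at most about $0.08\div1.6$ fb per unit rapidity for a soft scale of $1\div2$ GeV, before the further suppression (\ref{SURV}). This requires neither a glueball normalization, nor a continuation in $t$, nor a model of the radiation around the vertex. Second, the full cross section obeys \eq{TOT}. Third, it falls with the Higgs mass at least as fast as \eq{POW}, while the leading--power soft part falls faster than any power.

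These are upper bounds, and they do not give a more precise central value. The bound on the full cross section lies about two orders of magnitude above the perturbative predictions, which contain a small survival factor. Those predictions are a few tenths of a femtobarn per unit rapidity at most. Our bound for $k=1$ GeV is below that level even without absorption, whereas the region between 1 and 2 GeV may still matter.

Both \eq{SOFT} and \eq{MASTER} can be sharpened systematically. The density matrix can be computed to higher logarithmic order, and the probabilities $p_j(b)$ can be constrained by minimum--bias data.

\begin{thebibliography}{99}
\bibitem{BL} A.~Bialas and P.~V.~Landshoff, Phys. Lett. B256 (1991) 540.
\bibitem{KL} D.~Kharzeev and E.~Levin, hep-ph/0005311.
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Phys. Lett. B78 (1978) 443.
\bibitem{BDT} R.~C.~Brower, M.~Djuri\'c and C.-I~Tan, arXiv:1202.4953.
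\bibitem{KMR} V.~A.~Khoze, A.~D.~Martin and M.~G.~Ryskin, hep-ph/9701419; Eur. Phys. J. C14 (2000) 525.
\bibitem{KMR2} V.~A.~Khoze, A.~D.~Martin and M.~G.~Ryskin, hep-ph/0207313.
\bibitem{CF} T.~D.~Coughlin and J.~R.~Forshaw, JHEP 1001 (2010) 121.
\bibitem{CDH} J.~R.~Cudell, A.~Dechambre and O.~F.~Hern\'andez, arXiv:1011.3653.
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. D94 (2016) 032011.
\bibitem{PUM} J.~Pumplin, Phys. Rev. D8 (1973) 2899.
\bibitem{INOUT} S.~Caron-Huot, M.~Giroux, H.~S.~Hannesdottir and S.~Mizera, arXiv:2308.02125.
\bibitem{CSS88} J.~C.~Collins, D.~E.~Soper and G.~Sterman, Nucl. Phys. B308 (1988) 833; S.~M.~Aybat and G.~Sterman, arXiv:0811.0246.
\bibitem{CFR} S.~Catani, D.~de~Florian and G.~Rodrigo, arXiv:1112.4405.
\bibitem{PP} G.~Parisi and R.~Petronzio, Nucl. Phys. B154 (1979) 427.
\bibitem{CSS85} J.~C.~Collins, D.~E.~Soper and G.~Sterman, Nucl. Phys. B250 (1985) 199.
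\bibitem{BSZ} A.~Banfi, G.~P.~Salam and G.~Zanderighi, JHEP 1206 (2012) 159.
\bibitem{MRT} P.~F.~Monni, L.~Rottoli and P.~Torrielli, arXiv:1909.04704, Eqs.~(3)--(7) and (12).
\bibitem{IMP} M.~Burkardt, Phys. Rev. D62 (2000) 071503; B.~Wu, arXiv:2102.12916.
\bibitem{FSW} L.~Frankfurt, M.~Strikman and C.~Weiss, arXiv:1009.2559, Eqs.~(2)--(9).
\bibitem{N3LO} C.~Anastasiou et al., arXiv:1602.00695; F.~Dulat, B.~Mistlberger and A.~Pelloni, arXiv:1810.09462.
\bibitem{BCFG} G.~Bozzi, S.~Catani, D.~de~Florian and M.~Grazzini, Nucl. Phys. B737 (2006) 73.
\bibitem{BJ} J.~D.~Bjorken, Phys. Rev. D47 (1993) 101.
\bibitem{FHSW} L.~Frankfurt, C.~E.~Hyde, M.~Strikman and C.~Weiss, Phys. Rev. D75 (2007) 054009.
\end{thebibliography}

\end{document}
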